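\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{{\vec n}}
\newcommand{\vc}{{\vec c}}
\newcommand{\ic}{\mathrm i}
\newcommand{\m}{\mathfrak m}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Szeg\H{o}--Widom Asymptotics for Angelesco Systems]{Szeg\H{o}--Widom Asymptotics of Multiple Orthogonal Polynomials for Angelesco Systems on Sets with Infinitely Many Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove strong asymptotics of type II multiple orthogonal polynomials, in non-marginal directions, for Angelesco systems whose measures live on sets with finitely or infinitely many gaps and may have infinitely many mass points. When the equilibrium supports are homogeneous and the multi-indices stay at a bounded distance from a ray, the Szeg\H{o} and Blaschke conditions suffice, provided there are no atoms at two exceptional points per measure. Arbitrary ray sequences are treated under a uniformity condition. The case of one interval per measure is a theorem of Aptekarev, Denisov, and Yattselev.
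\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Orthogonal Polynomials}

Let $F\subset\R$ be compact and non-polar. Its \emph{gaps} are the bounded components of $\R\setminus F$. We write $g_F(z,t)$ and $\omega_F^z$ for the Green function and the harmonic measure of $\overline\C\setminus F$, and put
\[
g_F=g_F(\cdot,\infty),\qquad \omega_F=\omega_F^\infty,\qquad H_F\varphi(z)=\int\varphi\,d\omega_F^z .
\]
If $V^\sigma(z)=-\int\log|z-t|\,d\sigma(t)$, then $V^{\omega_F}=\gamma(F)-g_F$, where $\gamma(F)$ is the Robin constant. The set $F$ is \emph{homogeneous} if, for some $\delta>0$,
\begin{equation}\label{hom}
|F\cap(x-r,x+r)|\ge\delta r,\qquad x\in F,\quad 0<r\le\operatorname{diam}F.
\end{equation}
Examples are finite unions of intervals and the standard Cantor sets of positive length.

For a single measure, strong asymptotics of orthogonal polynomials was found by Szeg\H{o} on an interval, by Widom \cite{Wid} on finitely many intervals, and by Peherstorfer and Yuditskii \cite{PY} on a homogeneous set with a Blaschke sequence of mass points. In the presence of gaps the normalized polynomials need not converge. Instead, they follow the solution of an extremal problem in a Hardy space that changes with the degree.

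\subsection{Hardy Spaces on Widom Domains}

Let $S\subset\R$ be compact and regular for the Dirichlet problem. A \emph{phase} is a family $\theta=(\theta_G)$ of elements of $\R/\pi\Z$ indexed by the gaps of $S$. Phases form a compact group in the product topology. Let $\mathcal A(\theta)$ consist of the functions $f$ analytic in the upper half-plane $\C_+$ that continue analytically through $\overline\R\setminus S$, are real outside the convex hull of $S$, and are such that $e^{\ic\theta_G}f$ is real on each gap $G$. These are the conjugate-symmetric character-automorphic functions. We extend $|f|$ to $\overline\C\setminus S$ by symmetry. Convergence of such functions means locally uniform convergence on $\overline{\C_+}\setminus S$, infinity included.

One calls $S$ a \emph{Parreau--Widom set} if $\sum_G\max_Gg_S<\infty$. We use the following facts about such sets.

\begin{itemize}
\item[(W1)] \cite{Has,SY} The measure $\omega_S$ is equivalent to the Lebesgue measure on $S$. Let $\varphi\in L^1(\omega_S)$, $0\not\equiv f\in\mathcal A(\theta)$, and let $|f|^2e^{H_S\varphi}$ have a harmonic majorant. Then $f$ has non-tangential limits $f_+$ on $S$ with $\log|f_+|\in L^1(\omega_S)$, the least majorant is $H_S(|f_+|^2e^\varphi)$, and
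\[
\log|f|\le H_S\log|f_+|-\sum\nolimits_{|f(\zeta)|=0}g_S(\cdot,\zeta).
\]
\item[(W2)] \cite[Theorems 1.1 and 1.2]{CSYZ} The number $\max\{f(\infty):f\in\mathcal A(\theta),\ |f|\le1\}$ is positive. It is continuous in $\theta$ if and only if $S$ satisfies the \emph{direct Cauchy theorem} (DCT). The reader may take this as the definition of DCT.
\item[(W3)] \cite{VY}, \cite[Section 5]{CSYZ} Assume DCT and choose $x_G\in\overline G$ for each gap. The function $B$ with $\log|B|=-\sum_Gg_S(\cdot,x_G)$ and $B(\infty)>0$ attains the maximum in (W2) for its own phase.
\end{itemize}
Homogeneous sets are regular Parreau--Widom sets with DCT \cite{JM,SY}.

We also need a consequence of the Poisson representation. If $u\ge0$ is conjugate-symmetric and harmonic off $\R$, then its area mean over a disk with real center satisfies
\begin{equation}\label{mean}
\frac1{\pi r^2}\int_{|z-x|<r}u\le Cu(x+\ic r).
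\end{equation}
In particular, if $u$ is harmonic off a fixed interval and subharmonic near $x$, then $u\le Cu(\infty)$ near $x$.

\subsection{Multiple Orthogonal Polynomials}

Let $\mu_1,\dots,\mu_d$, $d\ge2$, be finite positive measures with infinite supports. Throughout the paper,
\[
\supp\mu_i\subseteq K_i:=E_i\cup X_i,
\]
where $E_i\subset\R$ is a regular compact set and $X_i\subset\R\setminus E_i$ is a bounded set of atoms of $\mu_i$ that can accumulate only on $E_i$. We assume the \emph{Angelesco condition}: the sets $K_i$ lie in the interiors of pairwise disjoint compact intervals $\Delta_i$. We write $d\mu_i=\mu_i'dx+d\mu_i^s$.

Given $\n=(n_1,\dots,n_d)$, there is a unique monic polynomial $P_\n$ of degree $|\n|=n_1+\dots+n_d$, the \emph{multiple orthogonal polynomial} (MOP), such that
\[
\int x^kP_\n\,d\mu_i=0,\qquad 0\le k<n_i,\quad 1\le i\le d.
\]
It factors as $P_{\n,1}\cdots P_{\n,d}$, where $P_{\n,i}$ is monic and has its $n_i$ zeros in $\Delta_i$ \cite{Ang}. Fix $\vc\in(0,1)^d$ with $\sum c_i=1$. A \emph{ray sequence} is a sequence of multi-indices with $|\n|\to\infty$ and $\n/|\n|\to\vc$.

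Aptekarev, Denisov, and Yattselev \cite{ADY} found the strong asymptotics of $P_{\n,i}$ along ray sequences when each $E_i$ is an interval and $X_i=\varnothing$. We extend their theorem to the setting of \cite{Wid,PY}. The results are stated in Section~\ref{s:main} and reduced there to a theorem on orthogonal polynomials with varying weights, proved in Section~\ref{s:op}. The main new step is in Section~\ref{s:cheb}, where nearly extremal polynomials are constructed on general sets.

\section{The Vector Equilibrium Problem}

There are unique measures $\rho_{\vc,i}$ of mass $c_i$ on $E_i$, and constants $\ell_{\vc,i}$, such that
\[
\xi_{\vc,i}:=V^{\rho_{\vc,i}}+\frac12\sum_{j\ne i}V^{\rho_{\vc,j}}-\frac{\ell_{\vc,i}}2
\]
is non-negative on $E_i$ and vanishes on $S_{\vc,i}:=\supp\rho_{\vc,i}$; see \cite{GR} and \cite[Chapter 5]{NS}. They minimize $\sum I(\rho_i)+I(\sum\rho_i)$, where $I$ is the logarithmic energy. Their potentials are continuous because the $E_i$ are regular. Put
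\[
J_{\vc,i}:=\{x\in\Delta_i:\xi_{\vc,i}(x)\le0\}.
\]
The subscript $\n$ stands for the direction $\n/|\n|$. When $\vc$ and $i$ are fixed we omit them and write $[\alpha,\beta]$ for the convex hull of $S$.

\begin{proposition}\label{p:eq}
The set $J$ is an interval, $S=E\cap[\alpha,\beta]$, and $\xi<0$ on $\operatorname{int}J\setminus S$. Thus $(E\cap J)\setminus S\subseteq\partial J$. As $\vc\,'\to\vc$, we have $\rho_{\vc\,',i}\to\rho_{\vc,i}$ weak$^*$, $J_{\vc\,',i}\to J_{\vc,i}$, and
\begin{equation}\label{lip}
|\ell_{\vc\,',i}-\ell_{\vc,i}|+\|V^{\rho_{\vc\,',j}}-V^{\rho_{\vc,j}}\|_{C^1(\Delta_i)}\le C|\vc\,'-\vc|,\qquad j\ne i.
\end{equation}
\end{proposition}

\begin{proof}
The function $\xi$ vanishes on $S$ and is strictly convex on each component of $\Delta\setminus S$. This gives the first assertions.

Scale the line so that the energy is positive definite on a disk containing all the $\Delta_i$. Mark the objects related to $\vc\,'$ by primes, and put $\sigma_i=\rho_i'-\rho_i$ and $\|\sigma\|^2=\sum I(\sigma_i)+I(\sum\sigma_i)$. We have
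\[
\int(\xi_i'-\xi_i)\,d\rho_i'\le0\le\int(\xi_i'-\xi_i)\,d\rho_i .
\]
The energies of $\rho_i'$ are bounded, so the Cauchy--Schwarz inequality gives $|\ell_i'-\ell_i|\le C\|\sigma\|$. Subtracting the two integrals and summing over $i$ gives $\|\sigma\|^2\le\sum(\ell_i'-\ell_i)(c_i'-c_i)$. Hence $\|\sigma\|\le C|\vc\,'-\vc|$. This implies weak$^*$ convergence. It also implies \eqref{lip}, because off $\Delta_j$ the value of $V^{\sigma_j}$ is the mutual energy of $\sigma_j$ and the uniform measure on a small circle.

By the principle of descent, $\xi'$ is eventually bounded below by a positive constant on each compact subset of $\Delta\setminus J$. At the points of $\operatorname{int}J\setminus S$, which lie off $E$, we have $\xi'\to\xi<0$. Finally, points of $S$ are limits of points of $S'$. Therefore $J'\to J$.
\end{proof}

We call $\alpha$ or $\beta$ \emph{soft} if it belongs to $\partial J$, and \emph{hard} otherwise. Soft endpoints are produced by the pushing effect and can move with the direction. The next lemma controls this motion. For an interval $I\subseteq\Delta$ we abbreviate $g_{E\cap I}$, $\omega^z_{E\cap I}$, $H_{E\cap I}$ to $g_I$, $\omega_I^z$, $H_I$. Note that $g_J=g_S$.

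\begin{lemma}\label{l:comp}
Let $I\to J$, $I^-=I\cap J$, and $I^+=I\cup J$. Fix $z\in\overline\C\setminus\Delta$ and a compact $I_0\subset\operatorname{int}J$. Uniformly in $t\in I_0$ and in Borel sets $B\subseteq I_0$,
\begin{align*}
0&\le g_{I^-}(z,t)-g_{I^+}(z,t)\le o(1)\,g_{I^-}(t),\\
0&\le\omega^z_{I^-}(B)-\omega^z_{I^+}(B)\le o(1)\,\omega_{I^-}(B).
\end{align*}
Moreover, $\omega_I^z\to\omega_S^z$ weak$^*$ and $\gamma(E\cap I)\to\gamma(S)$.
\end{lemma}

\begin{proof}
The equilibrium potentials involved are uniformly bounded above. Hence the harmonic measures of small neighborhoods of $\partial J$ are uniformly small. Let $u(x)$ be $g_{I^-}(x,t)$ or $\omega^x_{I^-}(B)$. The difference to be estimated equals $\int_{I^+\setminus I^-}u\,d\omega^z_{I^+}$, and $u\le Cu(\infty)$ near $\partial J$ by \eqref{mean}. This proves the inequalities and the weak$^*$ convergence. Finally, $\gamma(E\cap I^-)-\gamma(E\cap I^+)=\int_{I^+\setminus I^-}g_{I^-}d\omega_{I^+}\to0$.
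\end{proof}

\section{Strong Asymptotics of MOPs}\label{s:main}

\subsection{Szeg\H{o}--Widom Functions}

We impose the following conditions for each $i$.
\begin{itemize}
\item[(H1)] $S$ is a regular Parreau--Widom set with DCT.
\item[(H2)] $\sum_{x\in X\cap J}g_S(x)<\infty$, and $\mu$ has no atoms in $\partial J\setminus S$.
\item[(H3)] $\int\log v\,d\omega_S>-\infty$, where $v\,d\omega_S=\mu'dx$ on $S$.
\end{itemize}
They put no restriction on $\mu$ outside $J$.

Let $\mathcal H(\theta)$ be the real linear space of those $f\in\mathcal A(\theta)$ that vanish on $X\cap J$ and for which $|f|^2e^{H_S\log v}$ has a harmonic majorant. For real $u\in C(\Delta)$ consider the extremal problem of \cite{Wid,PY},
\begin{equation}\label{extr}
\m[\theta,u]=\min\Big\{\int_S|f_+|^2e^{2u}\mu'dx:\ f\in\mathcal H(\theta),\ f(\infty)=1\Big\}.
\end{equation}
By Lemma~\ref{l:extr} below, it has a unique solution $F[\theta,u]$, which is positive on $\R\setminus\Delta$. The limit object for MOPs is a system of $d$ such problems, coupled through their weights.

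\begin{proposition}\label{p:model}
Assume {\rm(H1)--(H3)}. For each vector of phases $(\theta_1,\dots,\theta_d)$ there is a unique collection $(F_1,\dots,F_d)$ such that
\begin{equation}\label{model}
F_i=F_i[\theta_i,u_i],\qquad e^{2u_i}=\prod_{j\ne i}F_j\ \text{ on }\Delta_i,\qquad 1\le i\le d.
\end{equation}
It depends continuously on the phases.
\end{proposition}

\subsection{Main Theorem}

For $z\in\C_+$ put
\[
\Phi_{\n,i}(z)=\exp\Big(|\n|\int\log(z-x)\,d\rho_{\n,i}(x)\Big).
\]
Let $\theta_{\n,i}$ be the phase whose value on a gap $G$ of $S_{\vc,i}$ is $\pi|\n|\rho_{\n,i}((x,\infty))$, $x\in G$. Let $F_{\n,i}$ be the functions of Proposition~\ref{p:model} for these phases.

For an interval $I$ close to $J$ define
\[
\Pi(I)=\sum_{G\text{ a gap of }K\cap I}\ \sup_Gg_I,\qquad Z(I)=\int\log\frac{d\mu}{d\omega_I}\,d\omega_I,
\]
where $d\mu/d\omega_I$ is the density of the $\omega_I$-absolutely continuous part of $\mu$. We consider two situations.
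\begin{itemize}
\item[(A)] The vectors $\n-|\n|\vc$ are bounded. For each $i$, every soft endpoint $x$ satisfies $\liminf_{r\to0}|S\cap(x-r,x+r)|/r>0$.
\item[(B)] The ray sequence is arbitrary. For each $i$, we have $\partial J\cap K\subseteq S$, $\Pi(I)\to\Pi(J)$ as $I\to J$, and $Z(J_\n)\to Z(J)$.
\end{itemize}

\begin{theorem}\label{t:main}
Assume {\rm(H1)--(H3)} and either {\rm(A)} or {\rm(B)}. Then, for each $i$,
\begin{equation}\label{main1}
P_{\n,i}(z)=\big(F_{\n,i}(z)+o(1)\big)\Phi_{\n,i}(z)
\end{equation}
locally uniformly on $\overline{\C_+}\setminus(E_i\cap J_{\vc,i})$, and
\begin{equation}\label{main2}
e^{|\n|\ell_{\n,i}}\Big|\int x^{n_i}P_\n\,d\mu_i\Big|=(2+o(1))\int_{S_{\vc,i}}|F_{\n,i+}|^2\prod_{j\ne i}F_{\n,j}\ \mu_i'\,dx.
\end{equation}
\end{theorem}

By Proposition~\ref{p:model} and compactness, the functions $F_{\n,i}$ are locally bounded and the integrals on the right of \eqref{main2} are bounded away from zero. The next result therefore shows that the Szeg\H{o} condition is necessary.

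\begin{theorem}\label{t:conv}
Assume {\rm(H1)}, {\rm(H2)}, and either {\rm(A)}, or {\rm(B)} without the requirement on $Z$. Suppose that the ratios $P_{\n,j}/\Phi_{\n,j}$, $j\ne i$, are uniformly bounded on $\Delta_i$ and that the left-hand side of \eqref{main2} does not tend to zero. Then $\mu_i$ satisfies {\rm(H3)}.
\end{theorem}

If the sets $S_{\vc,i}$ are homogeneous, then (H1) and the density condition in (A) hold automatically. In this case (H2) and (H3) alone give \eqref{main1} and \eqref{main2} along every sequence $\n=|\n|\vc+O(1)$. This is the Peherstorfer--Yuditskii theorem for Angelesco systems. If the $E_i$ are finite unions of intervals, then the $S_{\vc,i}$ are homogeneous for every $\vc$, including the directions at which a new component of the support is about to appear.

The condition on $\Pi$ in (B) can be checked as follows.

\begin{proposition}\label{p:unif}
Assume {\rm(H1)}, {\rm(H2)}, and $\partial J\cap K\subseteq S$. Suppose that each soft endpoint has a neighborhood that is disjoint from $X$ and at whose points $E$ satisfies \eqref{hom}. Then $\Pi(I)\to\Pi(J)$ as $I\to J$.
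\end{proposition}

Let each $E_i$ be an interval and $X_i=\varnothing$. Then $\partial J\cap K\subseteq S$, $\Pi\equiv0$, and there are no phases. The functions $F_i$ are the normalized reciprocals of the Szeg\H{o} functions of \cite[Proposition 3.1]{ADY}, and the uniform Szeg\H{o} condition of that paper implies $Z(J_\n)\to Z(J)$. Thus case (B) contains \cite[Theorem 3.4]{ADY}.

That theorem extended Aptekarev's result \cite{Ap} for two measures and diagonal indices. Weights with analytic structure were treated in \cite{Ya16}, and for $d=2$ also in marginal directions \cite{ADY21,Ya25}. Denisov and Yattselev \cite{DY} recently obtained scalar results on an interval that allow the equilibrium support to collapse. All these works have one interval per measure, and we know of no earlier strong asymptotics for Angelesco systems of Szeg\H{o} measures with gaps. The scalar theory in \cite{ADY,DY} rests on Totik's approximation by reciprocal polynomials \cite{Tot}, which needs regular equilibrium densities on an interval. Section~\ref{s:cheb} replaces that step. The fixed point scheme below is adapted from \cite{Ap,ADY}.

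We do not treat marginal directions or atoms in $\partial J\setminus S$. For non-homogeneous $S$ we have not removed the density condition in (A).

\subsection{Proof of Proposition~\ref{p:model}}

\begin{lemma}\label{l:extr}
Problem \eqref{extr} has a unique solution $F=F[\theta,u]$, and $F$ has no zeros off $\Delta$. Both $F[\theta,u]$ and $\m[\theta,u]$ are continuous in $(\theta,u)$. The function
\begin{equation}\label{bdd}
\log|F[\theta,u]|+H_Su-H_Su(\infty)
\end{equation}
is bounded on compact subsets of $\overline\C\setminus\Delta$, uniformly in $\theta$ and $u$.
\end{lemma}

\begin{proof}
Put $Y=H_S(u+\frac12\log v)$. Take the function with modulus $\exp(-Y-\sum_{x\in X\cap J}g_S(\cdot,x))$, correct its phase by a factor from (W2), and normalize at infinity. This gives
\begin{equation}\label{mbound}
\m[\theta,u]\le Ce^{2Y(\infty)}
\end{equation}
with $C$ independent of $\theta$ and $u$. By (W1), the integral in \eqref{extr} is the value at infinity of the least harmonic majorant of $|f|^2e^{2Y}$. Hence bounded sets are normal families and the integral is lower semicontinuous. So a minimizer exists. It is unique by strict convexity.

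A non-real zero $z_0$ of $F$ could be removed by the factor $(z-\re z_0)^2/((z-z_0)(z-\bar z_0))$. A real zero off $\Delta$ could be moved to the nearest endpoint of $\Delta$. Both operations decrease the integral, so there are no such zeros.

Let $(\theta_k,u_k)\to(\theta,u)$. By (W2) there are $\chi_k\in\mathcal A(\theta_k-\theta)$ with $|\chi_k|\le1$ and $\chi_k(\infty)\to1$. Testing with $F\chi_k/\chi_k(\infty)$ gives $\limsup\m[\theta_k,u_k]\le\m[\theta,u]$. Lower semicontinuity and uniqueness now give continuity.

Finally, $\log|F|+Y-Y(\infty)$ is harmonic off $\Delta$ and vanishes at infinity. By \eqref{mbound} it is locally bounded above, uniformly in $\theta$ and $u$. Harnack's inequality gives the last claim.
\end{proof}

On $\mathcal C=\prod_iC(\Delta_i)$ define
\[
(\mathcal D_\theta u)_i=\frac12\sum_{j\ne i}\log F_j[\theta_j,u_j],\qquad
(\mathcal Lu)_i=-\frac12\sum_{j\ne i}\big(H_{S_j}u_j-H_{S_j}u_j(\infty)\big).
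\]
Solutions of \eqref{model} correspond to fixed points of $\mathcal D_\theta$. Let $\mathcal B_R$ be the closed ball of radius $R$ in the Lipschitz norm, a compact convex subset of $\mathcal C$. By \eqref{bdd} there is $R_0$ such that $\mathcal D_\theta u-\mathcal Lu\in\mathcal B_{R_0}$ for all $\theta$ and $u$.

\begin{lemma}\label{l:fix}
There is $R$ such that all fixed points of the maps $\mathcal D_\theta$ lie in $\mathcal B_R$, and every continuous $\mathcal D:\mathcal B_R\to\mathcal C$ with $(\mathcal D-\mathcal L)\mathcal B_R\subseteq\mathcal B_{R_0+1}$ has a fixed point.
\end{lemma}

\begin{proof}
The operator $\mathcal L$ is bounded from $\mathcal C$ to the Lipschitz space, hence compact on $\mathcal C$. Suppose $u=\mathcal Lu$. Then $u_i$ is harmonic in a disk containing $\Delta_i$. Up to a constant, it is the potential of a charge of total mass zero on a circle around $\Delta_i$. Sweeping this charge onto $S_i$, we get $H_{S_i}u_i=V^{\sigma_i}+\mathrm{const}$, where $\sigma_i$ has mass zero and finite energy. The function $2V^{\sigma_i}+\sum_{j\ne i}V^{\sigma_j}$ is constant on $S_i$. Integrating against $\sigma_i$ and summing gives $\sum I(\sigma_i)+I(\sum\sigma_i)=0$. So all $\sigma_i$ vanish and $u=\mathcal Lu=0$.

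By the Fredholm alternative, $1-\mathcal L$ is invertible. Since $(1-\mathcal L)^{-1}=1+\mathcal L(1-\mathcal L)^{-1}$, the inverse maps $\mathcal B_{R_0+1}$ into some $\mathcal B_R$. The equation $\mathcal Du=u$ is equivalent to $u=(1-\mathcal L)^{-1}(\mathcal D-\mathcal L)u$. Both claims follow, the second by Schauder's theorem.
\end{proof}

Lemma~\ref{l:fix} gives existence in Proposition~\ref{p:model}. Continuity follows from uniqueness, the compactness of $\mathcal B_R$, and Lemma~\ref{l:extr}. To prove uniqueness we imitate Angelesco's argument, with winding numbers in place of degrees.

\begin{lemma}
System \eqref{model} has at most one solution.
\end{lemma}

\begin{proof}
Let $(F_i)$ and $(F_i^*)$ be solutions and put $Y=\prod F_i-\prod F_i^*$. Then $Y(\infty)=0$. The first variation of \eqref{extr} gives
\begin{equation}\label{orth}
\re\int_{S_i}Y_+\overline{f_+}\,\mu_i'\,dx=0\qquad\text{for }f\in\mathcal H_i(\theta_i)\text{ with }f(\infty)=0.
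\end{equation}
Suppose $Y\not\equiv0$. Surround the intervals $\Delta_i$ by mutually exterior circles with real centers $a_i$ on which $Y\ne0$. By the argument principle in their common exterior, the winding numbers $k_i$ of $Y$ satisfy $\sum k_i\le-1$. Choose $i$ with $k_i<0$.

Splitting a Laurent series, write $Y=\pm(z-a_i)^{k_i}e^{p+q}$ near the $i$-th circle. Here $p$ and $q$ are conjugate-symmetric, $p$ is analytic inside the circle, and $q$ is analytic outside it, infinity included. Define $f=Ye^{-p}$ inside and $f=\pm(z-a_i)^{k_i}e^q$ outside. Near $\Delta_i$, the function $f$ is a combination of $F_i$ and $F_i^*$ with conjugate-symmetric analytic coefficients, and elsewhere it is bounded. Thus $f\in\mathcal H_i(\theta_i)$ and $f(\infty)=0$. Now \eqref{orth} reads $\int_{S_i}e^p|f_+|^2\mu_i'dx=0$. So $f\equiv0$, a contradiction.

Hence $F_i/F_i^*=\prod_{j\ne i}F_j^*/F_j$. The left side is analytic off $\Delta_i$ and the right side is analytic near $\Delta_i$. By Liouville's theorem $F_i=F_i^*$.
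\end{proof}

\subsection{Proofs of Theorems~\ref{t:main} and~\ref{t:conv}}

On $\Delta_i$ put
\begin{equation}\label{w}
w_{\n,i}^2=e^{|\n|\ell_{\n,i}}\prod_{j\ne i}|\Phi_{\n,j}|.
\end{equation}
Let $p_{\n,i}[u_i]$ be the monic orthogonal polynomial of degree $n_i$ for $e^{2u_i}w_{\n,i}^2\mu_i$, and set
\[
(\mathcal D_\n u)_i=\frac12\sum_{j\ne i}\log\big|p_{\n,j}[u_j]/\Phi_{\n,j}\big|.
\]
This map is continuous on $\mathcal C$. If $\mathcal D_\n u=u$, then $\prod_ip_{\n,i}[u_i]$ satisfies the orthogonality relations of $P_\n$. Hence $p_{\n,i}[u_i]=P_{\n,i}$, and the squared norm of this polynomial is the left-hand side of \eqref{main2}.

It suffices to prove Theorem~\ref{t:main} along subsequences on which $\theta_{\n,i}\to\theta_i$ for all $i$. By Theorem~\ref{t:op} below and the compactness of $\mathcal B_R$, we have $\mathcal D_\n u-\mathcal D_\theta u\to0$ in the Lipschitz norm, uniformly in $u\in\mathcal B_R$. By Lemma~\ref{l:fix}, $\mathcal D_\n$ has a fixed point $u_\n\in\mathcal B_R$ for large $|\n|$. Every limit point of $u_\n$ is the unique fixed point $u$ of $\mathcal D_\theta$, so $u_\n\to u$.

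Theorem~\ref{t:op} now shows that $P_{\n,i}/\Phi_{\n,i}\to F_i[\theta_i,u_i]$ and that the squared norms tend to $2\m_i[\theta_i,u_i]$. By continuity, $F_{\n,i}$ and twice the integral in \eqref{main2} have the same limits. This proves Theorem~\ref{t:main}.

Under the assumptions of Theorem~\ref{t:conv}, the extremal property of orthogonal polynomials bounds the left-hand side of \eqref{main2} by a constant times the squared norm of $p_{\n,i}[0]$. If (H3) fails, this norm tends to zero by Theorem~\ref{t:op}. \qed

\subsection{Proof of Proposition~\ref{p:unif}}

The function $g_S$ is concave on each gap of $S$. So its maximum on a gap of $S\cup(X\cap J)$ is attained at a critical point or at a point of $X$. By (H1) and (H2),
\begin{equation}\label{finite}
\sum_{G\text{ a gap of }S\cup(X\cap J)}\ \sup_Gg_S<\infty .
\end{equation}
By Lemma~\ref{l:comp}, the part of $\Pi(I)$ that comes from a compact subinterval of $\operatorname{int}J$ converges. It remains to estimate the gaps near a soft endpoint, say $\beta$. Let $t=\max I$, fix a small $r_0$, and put
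\[
r_k=2^{-k}r_0,\qquad Q_k=[t-r_k,t-r_{k+1}],\qquad M_k=\max_{|z-t|\le2r_k}g_I(z).
\]
By the principle of descent, $\limsup_{I\to J}M_0\le\max_{|z-\beta|\le2r_0}g_S$, which is small with $r_0$. So it suffices to show that the gaps with left endpoint in $[t-r_0,t)$ contribute at most $CM_0$.

Call $k$ occupied if $Q_k$ meets $E$. For such $k$, \eqref{hom} gives $|E\cap[t-\frac54r_k,t-\frac14r_k]|\ge\delta r_k/4$. The two-constants theorem then gives $M_{k+4}\le\varkappa M_k$ with $\varkappa=\varkappa(\delta)<1$. Hence the sum of $M_k$ over occupied $k$ is at most $CM_0$.

At most one gap starts in $Q_k$ and is not contained in it, and it contributes at most $M_k$. Let $Q_k^*$ be the closed $r_k/4$-neighborhood of $Q_k$ in $\R$. Let $F_k$ be the union of $E\cap Q_k^*$ and the two intervals of length $r_k$ adjacent to $Q_k^*$. The sets $F_k$ are uniformly homogeneous. For $x\in Q_k\setminus E$, consider the square with center $x$ and side $r_k/2$, slit along $E$. By Benedicks' lemma \cite{Ben}, the harmonic measure at $x$ of its vertical sides does not exceed that of its horizontal sides. On the horizontal sides $g_{F_k}$ is bounded below by an absolute constant. Therefore $g_I(x)\le CM_kg_{F_k}(x)$.

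The Parreau--Widom sums of uniformly homogeneous sets are uniformly bounded \cite{JM}. (Uniformity also follows from finiteness: otherwise, copies with rapidly growing sums placed in the intervals $[4^{-m},2\cdot4^{-m}]$ would form, together with the origin, a homogeneous set with an infinite sum.) So the gaps in $Q_k$ contribute at most $CM_k$. \qed

\section{Strong Asymptotics of OPs with Varying Weights}\label{s:op}

\subsection{Main Theorem}

We fix $i$ and omit it. We write $N=|\n|$, $n=n_i$, $c=c_i$, and label the terms of the ray sequence by $n$. Put
\[
\rho_n=N\rho_{\n,i},\quad \xi_n=N\xi_{\n,i},\quad \lambda_n=\frac N2\sum_{j\ne i}\rho_{\n,j},\quad \lambda=\frac12\sum_{j\ne i}\rho_{\vc,j}.
\]
By \eqref{w}, $\log w_n=\frac N2\ell_{\n,i}-V^{\lambda_n}=V^{\rho_n}-\xi_n$.

From now on we assume (H1), (H2), either (A) or (B), and $\theta_n\to\theta$. The requirement on $Z$ in (B) is used only in Lemma~\ref{l:major}.

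\begin{theorem}\label{t:op}
Let $u_n\to u$ in $C(\Delta)$. Let $p_n$ be the monic orthogonal polynomial of degree $n$ for $e^{2u_n}w_n^2\mu$, and let $\m_n$ be its squared norm. If {\rm(H3)} fails, then $\m_n\to0$. If {\rm(H3)} holds, then $\m_n\to2\m[\theta,u]$ and $p_n/\Phi_n\to F[\theta,u]$ locally uniformly on $\overline{\C_+}\setminus(E\cap J)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{t:op}}

We begin with two tools. The first is the balayage formula. If $\nu$ is a positive measure of mass $n$ on $\Delta$, $q=V^{\rho_n}-V^\nu+\mathrm{const}$, and $F\subset\Delta$ is compact and non-polar, then
\begin{equation}\label{bal}
q=H_Fq+\int g_F(\cdot,t)\,d(\rho_n-\nu)(t)\qquad\text{off }F.
\end{equation}

The second is a basic property of comb maps \cite{EY}. Let $\sigma\neq0$ be a positive compactly supported measure on $\R$, and let $L$ be analytic in $\C_+$ with $\re L=\mathrm{const}-V^\sigma$. We normalize $L$ by $\im L(x)=\pi\sigma(\Delta\cap(x,\infty))$ for a.e.\ $x\in\Delta$. Since $\im L'<0$, the quotient $(L(z)-L(x))/(z-x)$ lies in the lower half-plane whenever $z\in\C_+$ and $L$ has a finite limit at $x\in\R$. Consequently,
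\begin{equation}\label{comb}
\im L(z)=\im L(x)\quad\Longrightarrow\quad\re L(z)>\re L(x).
\end{equation}
Let $L_\infty$ be the function of this kind with $\re L_\infty=-\xi$. On $S$ it takes every value in $\ic[0,\pi c]$. Hence
\begin{equation}\label{pos}
z\in\C_+,\quad 0\le\im L_\infty(z)\le\pi c\quad\Longrightarrow\quad\re L_\infty(z)>0.
\end{equation}

\begin{lemma}\label{l:disk}
Let $L_n$ be functions of the above kind whose measures, divided by $N$, converge weak$^*$ to $\rho+\lambda$ on a fixed compact set, and let $L_n/N\to L_\infty$ in $\C_+$. Then each $x\in(\alpha,\beta)$ is the center of an upper half-disk in which $0<\im L_n<\pi n$ for large $n$, and $\re L_n\to+\infty$.
\end{lemma}

\begin{proof}
The boundary values of $\im L_n/N$ are bounded monotone functions. Their limit is continuous on $\Delta$. So $\im L_n/N\to\im L_\infty$ uniformly on a closed half-disk at $x$. Since $0<\im L_\infty(x)<\pi c$, the claim follows from \eqref{pos}.
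\end{proof}

If uniformly bounded analytic functions tend to zero in a half-disk, their boundary values tend to zero weak$^*$ in $L^\infty$ on the diameter. Take $L_n$ with $\re L_n=-\xi_n$. By \eqref{comb}, $|e^{-2L_n}|\le1$ in the half-disks of Lemma~\ref{l:disk}. With $\vartheta_n(x)=\pi\rho_n((x,\infty))$ we obtain
\begin{equation}\label{osc}
e^{2\ic\vartheta_n}\to0\quad\text{weak}^*\text{ in }L^\infty(S).
\end{equation}

\begin{lemma}\label{l:cost}
In case {\rm(A)}, the non-negative functions $\kappa_n=H_S\xi_n+\int g_S(\cdot,t)\,d\rho_n(t)$ satisfy $\kappa_n(\infty)\to0$.
\end{lemma}

\begin{proof}
For non-polar compact $F\subseteq E$ consider the Mhaskar--Saff functional \cite[Section IV.1]{ST},
\[
Q_n(F):=n\gamma(F)+\int V^{\lambda_n}d\omega_F=\frac N2\ell_{\n,i}+\int\xi_n\,d\omega_F+\int g_F\,d\rho_n .
\]
Thus $\kappa_n(\infty)=Q_n(S)-Q_n(S_n)$. The analogous functional $Q(F)=c\gamma(F)+\int V^\lambda d\omega_F$ is minimal at $S$. Adding $N(Q(S_n)-Q(S))\ge0$ gives
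\[
\kappa_n(\infty)\le(n-Nc)\big(\gamma(S)-\gamma(S_n)\big)+\int\big(V^{\lambda_n}-NV^\lambda\big)\,d(\omega_S-\omega_{S_n}).
\]
The integrands are bounded in $C^1(\Delta)$ by \eqref{lip}. The right side tends to zero by Lemma~\ref{l:comp}.
\end{proof}

\begin{lemma}\label{l:upper}
If {\rm(H3)} fails, then $\m_n\to0$. Otherwise $\limsup\m_n\le2\m[\theta,u]$.
\end{lemma}

\begin{proof}
Pass to a subsequence that realizes the upper limit. Let $\psi>0$ on $S$ satisfy $\log\psi\in L^1(\omega_S)$ and $\psi\in L^2(\mu'dx)$. There are $h_k\in C(\Delta)$ with
\[
h_k\to-\log\psi\ \text{ in }L^1(\omega_S),\qquad e^{-h_k}\to\psi\ \text{ in }L^2(\mu'dx|_S),\qquad\int e^{-2h_k}d\mu^s\to0.
\]
Indeed, truncate $\psi$ to $[1/k,k]$, set it equal to $1/k$ off $S$ and on a null set carrying $\mu^s$, and approximate boundedly $(\mu+\omega_S)$-almost everywhere. We may take $h_k$ from the dense set of Theorem~\ref{t:cheb}.

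Let $f_k\in\mathcal A(\theta)$ be the functions given by that theorem. Along a subsequence their points $x_G$ converge for every $G$. By the Parreau--Widom condition, $f_k\to f=OB\in\mathcal A(\theta)$, where $B$ is as in (W3), $O(\infty)>0$, and
\[
\log|O|=H_S\log\psi-\sum\nolimits_{x\in X\cap J}g_S(\cdot,x).
\]
The extremal property of $p_n$ and \eqref{chebL2} give
\begin{equation}\label{up}
\limsup\m_n\le\frac2{f(\infty)^2}\int_S\psi^2e^{2u}\mu'dx.
\end{equation}

If (H3) fails, take $\psi=(v+\epsilon)^{-1/2}$. As $\epsilon\to0$ the integral in \eqref{up} stays bounded, while $f(\infty)\ge C^{-1}\exp\int\log\psi\,d\omega_S\to\infty$.

If (H3) holds, take $\psi=|F_+|$ with $F=F[\theta,u]$. Then $F/O$ has the same phase as $B$, and $|F/O|\le1$ by (W1). By (W3), $1/O(\infty)\le B(\infty)$, that is, $f(\infty)\ge1$.
\end{proof}

For the rest of the section assume (H3). Put $f_n=p_n/\Phi_n$ and $U=\frac12H_S\log v$.

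\begin{lemma}\label{l:major}
On $\overline\C\setminus\Delta$ we have
\begin{equation}\label{major}
|f_n|^2e^{2U-2\varepsilon_n}\le R_n,
\end{equation}
where $\varepsilon_n\ge0$ is harmonic off $\Delta$ with $\varepsilon_n(\infty)\to0$, and $R_n\ge0$ is harmonic off $S\cup S_n$ with $R_n(\infty)\le C$.
\end{lemma}

\begin{proof}
On $\Delta$ we have $\log|f_n|=\log|p_nw_n|+\xi_n$. In case (A), \eqref{bal} gives $\log|f_n|\le H_S\log|p_nw_n|+\kappa_n$. By Jensen's inequality, \eqref{major} holds with $\varepsilon_n=\kappa_n$ and $R_n=H_S(p_n^2w_n^2v)$. The numbers $R_n(\infty)$ are bounded by Lemma~\ref{l:upper}.

In case (B), let $v_n=d\mu/d\omega_{J_n}$ and $U_n=\frac12H_{J_n}\log v_n$. The same argument on $S_n$ gives $|f_n|^2e^{2U_n}\le R_n:=H_{J_n}(p_n^2w_n^2v_n)$. It remains to majorize $U-U_n$. Fix a compact interval $I_0\subset\operatorname{int}J$ and apply Lemma~\ref{l:comp} with $I=J_n$. It shows that $\log(v_n/v)\to0$ uniformly on $E\cap I_0$, up to a null set. Hence
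\begin{multline*}
2(U-U_n)(z)\le o(1)+\int_{I_0}|\log v|\,d(\omega^z_{I^-}-\omega^z_{I^+})\\
+\int_{\Delta\setminus I_0}|\log v|\,d\omega_J^z+\int_{\Delta\setminus I_0}|\log v_n|\,d\omega^z_{J_n},
\end{multline*}
where $o(1)$ is a non-negative constant. All terms are non-negative and harmonic off $\Delta$. Let $z=\infty$. The first integral tends to zero, and the second is small when $I_0$ is close to $J$. For the third, $Z(J_n)\to Z(J)$ implies
\[
\int_{\Delta\setminus I_0}\log v_n\,d\omega_{J_n}\to\int_{\Delta\setminus I_0}\log v\,d\omega_J,
\]
while $\int_{\Delta\setminus I_0}\log^+v_n\,d\omega_{J_n}\le2\big(\mu(\Delta)\,\omega_{J_n}(\Delta\setminus I_0)\big)^{1/2}$. So its upper limit is also small. Letting $I_0$ tend to $J$ slowly with $n$, we obtain $\varepsilon_n$.
\end{proof}

\begin{lemma}
Theorem~\ref{t:op} holds.
\end{lemma}

\begin{proof}
Near a real point outside $E\cap J$, the function $\log|f_n|$ is subharmonic for large $n$. By \eqref{major} and \eqref{mean}, the $f_n$ therefore form a normal family on $\overline{\C_+}\setminus(E\cap J)$. Let $f$ be a limit along a subsequence. Then $f(\infty)=1$, and $|f|^2e^{2U}$ has a harmonic majorant off $S$.

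On the gaps of $S$, $f$ has phase $\theta$. It is real outside $[\alpha,\beta]$, because the $\rho_n$-mass outside any neighborhood of $S$ tends to zero. In case (A) this follows from Lemma~\ref{l:cost}, and in case (B) from $E\cap J=S$. The points of $(E\cap J)\setminus S$ are removable by the majorization. For $x\in X\cap J$, the numbers $|f_n(x)|^2e^{-2\xi_n(x)}\mu(\{x\})$ are bounded and $\xi_n(x)\to-\infty$, so $f(x)=0$. Thus $f$ is admissible in \eqref{extr}.

Let $D$ and $k_n$ be analytic in $\C_+$ with $|D|=e^U$, $|k_n|=e^{-\varepsilon_n}$, and $k_n(\ic)>0$. By \eqref{major}, $f_nDk_n$ is bounded in the conformally invariant space $H^2(\C_+)$. So its boundary values converge weakly in $L^2(dx/(1+x^2))$ to those of $fD$. Since $|k_n|\le1$ and $k_n(\ic)\to1$, we have $k_{n+}\to1$ locally in measure.

Let $S_0$ be the intersection of $S$ with a compact subinterval of $(\alpha,\beta)$, and let $d\mu_0=e^{2u}\mu'dx|_{S_0}$. For large $n$ we have $S_0\subset S_n$, so $p_nw_n=f_{n+}e^{\ic\vartheta_n}$ on $S_0$. In particular, $f_{n+}$ is bounded in $L^2(\mu_0)$. Test against the functions $\phi\in L^2(\mu_0)$ for which $\phi\mu'/D_+$ is bounded; they form a dense set. This shows that $f_{n+}\to f_+$ weakly in $L^2(\mu_0)$.

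Put $\phi_n=2\re(f_+e^{\ic\vartheta_n})$. Since $p_nw_n$ is real,
\[
\int p_nw_n\phi_n\,d\mu_0=2\re\int f_{n+}\overline{f_+}\,d\mu_0\to2\int|f_+|^2d\mu_0 .
\]
By \eqref{osc}, $\int\phi_n^2d\mu_0$ has the same limit. The Cauchy--Schwarz inequality gives $\liminf\m_n\ge2\int|f_+|^2d\mu_0$. Let $S_0$ exhaust $S$ and compare with Lemma~\ref{l:upper}. It follows that $f=F[\theta,u]$ and $\m_n\to2\m[\theta,u]$.
\end{proof}

\section{Chebyshev Polynomials with Varying Weights}\label{s:cheb}

\subsection{Main Theorem}

It remains to construct the polynomials used in Lemma~\ref{l:upper}. From Section~\ref{s:op} we use only the material preceding that lemma.

\begin{theorem}\label{t:cheb}
For every $h$ in a dense subset of $C(\Delta)$ there are monic polynomials $T_n$ of degree $n$ with the following property. Every subsequence has a further subsequence for which there exist points $x_G\in\overline G$ and a function $f\in\mathcal A(\theta)$ with $f(\infty)>0$,
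\begin{equation}\label{limit}
\log|f|=-H_Sh-\sum_{x\in X\cap J}g_S(\cdot,x)-\sum_Gg_S(\cdot,x_G),
\end{equation}
such that, for all non-negative $\varphi\in C(\Delta)$,
\begin{equation}\label{chebL2}
\limsup\int T_n^2w_n^2\varphi\,d\mu\le\frac2{f(\infty)^2}\Big(\int_Se^{-2h}\varphi\mu'dx+2\int e^{-2h}\varphi\,d\mu^s\Big).
\end{equation}
\end{theorem}

The $T_n$ will be weighted Chebyshev polynomials. In the unweighted case, the method of \cite{CSZ,CSYZ} replaces their zeros by the equilibrium measure of the preimage of an interval. That preimage is real and has at most one band in each gap. With a varying weight it need not be real. We keep only its $n$ real bands and compute the resulting error exactly.

\subsection{Smoothing the Zeros}

Choose an interval $[p_-,p_+]$ that contains $\Delta$ in its interior and misses the other $\Delta_j$. Let $\Lambda$ be a positive compactly supported measure on $\R\setminus(p_-,p_+)$ with atoms at $p_\pm$, and let $W$ be a positive multiple of $e^{-V^\Lambda}$. Let $K^*\subset\Delta$ be an infinite compact set. Let $T$ be the monic polynomial of degree $n$ that minimizes $t=\max_{K^*}|TW|$. Put $A=TW/t$, continued analytically from $(p_-,p_+)$ to both half-planes.

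By the alternation theorem, there are points $y_k\in K^*$ with $|A(y_k)|=1$ that interlace with the zeros of $T$:
\[
y_0<x_1<y_1<\dots<x_n<y_n.
\]
Set $x_0=p_-$ and $x_{n+1}=p_+$. On $(x_k,x_{k+1})$ the function $\log|A|$ is strictly concave. It attains its maximum at a point $s_k$, and $|A(s_k)|\ge1$. The $k$-th \emph{band} is $\{x\in[s_{k-1},s_k]:|A(x)|\le1\}$. It contains $x_k$, lies in $[y_{k-1},y_k]$, and is mapped by $A$ monotonically onto $[-1,1]$. Define
\[
d\nu=\frac{|dA|}{\pi\sqrt{1-A^2}}\ \text{ on the bands},\qquad e=\log(2W/t)-V^\nu\ \text{ on }\Delta.
\]
The potential of $\nu$ is continuous and each band has mass one. In particular,
\begin{equation}\label{gapmass}
\nu(G)\le1\quad\text{for every gap $G$ of }K^*.
\end{equation}
Let $L=\log A$ in $\C_+$, normalized as in Section~\ref{s:op}.

\begin{lemma}\label{l:smooth}
The function $A$ omits $[-1,1]$ on $\{z\in\C_+:0\le\im L\le\pi n\}$. There are positive measures $\tau_\pm$, each of mass at most $\log2$, on the curves $\Gamma_+=\{\im L=0\}$ and $\Gamma_-=\{\im L=\pi n\}$ in $\C_+$, such that $\tau_\pm(\{|A|>R\})\le R^{-2}$ for $R\ge1$ and
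\begin{equation}\label{eformula}
e(x)=\frac1\pi\int\arg(\zeta-x)\,d\tau_+(\zeta)+\frac1\pi\int\big(\pi-\arg(\zeta-x)\big)\,d\tau_-(\zeta)
\end{equation}
for $x\in K^*\cap(s_0,s_n)$. Moreover,
\begin{equation}\label{ebound}
|e|\le3\log2\ \text{ on }K^*\cap[y_0,y_n],\qquad \big|e-\log|A|\big|\le3\log2\ \text{ on }K^*\setminus[y_0,y_n].
\end{equation}
\end{lemma}

\begin{proof}
We have $\im L(s_k)=\pi(n-k)$ and $\re L(s_k)\ge0$. So the first claim follows from \eqref{comb}.

On each horizontal line in $\C_+$, $\im L$ decreases strictly from a value above $\pi n$ to a negative value. Hence $\Gamma_\pm$ are analytic graphs over the positive imaginary axis, and $|A|$ increases to infinity along them. They start at the non-degenerate critical points $s_n$ and $s_0$, respectively. Together with their reflections they bound a symmetric domain $\Sigma$ with $\Sigma\cap\R=(s_0,s_n)$.

Write $2A=b+1/b$ with $|b|\le1$, and put
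\[
\psi=\log|1+b^2|=\log|2A|-\log|1/b|.
\]
Here $\log|1/b|=g_{[-1,1]}\circ A$. By the first claim, its Riesz measure in $\Sigma$ is $\nu$. On $\Gamma_\pm$ the function $b$ is real, and $\psi$ decreases to zero from a value at most $\log2$. Let $\tau_\pm=-d\psi$ on $\Gamma_\pm$. The tail bound follows from $\psi\le b^2\le A^{-2}$.

For $\zeta\in\Gamma_\pm$, let $2\pi D_\zeta(z)$ be the increment of $\arg(\cdot-z)$ along the arc of $\partial\Sigma$ that joins $\zeta$ and $\bar\zeta$, oriented with $\Sigma$ on its left. This arc meets each horizontal line at most once, so $|D_\zeta|\le1$. Put
\[
D=\int D_\zeta\,d(\tau_++\tau_-)(\zeta).
\]
Then $|D|\le2\log2$, $D$ is harmonic off $\partial\Sigma$, and $D\to0$ at infinity. Integration by parts identifies $D$ with the real part of the Cauchy integral of $\psi$ over $\partial\Sigma$. We claim that
\begin{equation}\label{identity}
\log|T|+V^\nu-\psi\mathbf 1_\Sigma+D\equiv0.
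\end{equation}
The left side is harmonic in $\Sigma$ and outside $\overline\Sigma$. Near a non-real point of $\partial\Sigma$, the function $\log(1+b^2)$ is analytic and equals $\psi$ on $\partial\Sigma$. So the jump of the Cauchy integral cancels that of $\log(1+b^2)\mathbf 1_\Sigma$, and the left side is harmonic there too. It is bounded near $s_0$ and $s_n$ and vanishes at infinity. This proves \eqref{identity}.

Thus $e=\log|1/b|+D$ on $(s_0,s_n)$, which gives \eqref{eformula}, and $e=\log|2A|+D$ on $\Delta\setminus[s_0,s_n]$. By concavity, a point of $K^*\cap[y_0,y_n]$ outside $(s_0,s_n)$ has $|A|=1$, and a point of $K^*\setminus[y_0,y_n]$ lies outside $[s_0,s_n]$. This gives \eqref{ebound}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:cheb}}

For a constant $a$ and a real continuous function $\phi$ on $\bigcup_{j\ne i}\Delta_j$ put
\[
h=a-V^{\phi\lambda+\delta_{p_-}+\delta_{p_+}},\qquad h_n=a-V^{\phi\lambda_n/N+\delta_{p_-}+\delta_{p_+}}.
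\]
Then $h_n\to h$ uniformly on $\Delta$. These functions $h$ are dense in $C(\Delta)$. Indeed, let a signed measure on $\Delta$ annihilate the constants and all $V^{\phi\lambda}$. Its potential is real-analytic on $\overline\R\setminus\Delta$ and vanishes on the infinite compact set $\supp\lambda$. So the potential vanishes on $\overline\R\setminus\Delta$, and the measure is zero.

For large $n$ the weight $W_n=w_ne^{h_n}$ has the form required above, with $\Lambda=(1+\phi/N)\lambda_n+\delta_{p_-}+\delta_{p_+}$. Put $K_0=S\cup(X\cap J)$, which is compact by (H2). Take $K^*=K_0$ in case (A) and $K^*=K$ in case (B). This defines $T_n,t_n,A_n,L_n,\nu_n,e_n$. We keep the notation $y_0,y_n$ for the extreme alternation points.

The functions $W_n^{1/n}$ converge uniformly to a weight whose equilibrium measure on $K^*$ is $\rho/c$. By the $n$-th root asymptotics of weighted Chebyshev polynomials \cite[Theorems III.3.1 and III.4.2]{ST}, $t_n^{1/N}\to1$, and the zero counting measures of $T_n$, divided by $N$, tend to $\rho$. Hence $L_n/N\to L_\infty$ in $\C_+$, and
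\begin{equation}\label{root}
N^{-1}\log|A_n|\to-\xi
\end{equation}
uniformly near every point of $\Delta$ that is not a limit point of zeros.

\begin{lemma}\label{l:weak}
\begin{itemize}
\item[(i)] The $A_n$ are uniformly bounded on $K$ and tend to zero $\mu$-a.e.\ on $K\setminus K_0$.
\item[(ii)] If $\beta$ is soft, then $y_n\to\beta$. If $\beta$ is hard, then $y_n\ge\beta$ and $y_n\in K_0$ for large $n$. Symmetric statements hold at $\alpha$.
\item[(iii)] $e_n\to0$ uniformly on compact subsets of $K\cap(\alpha,\beta)$.
\item[(iv)] $A_n^2\to\frac12$ weak$^*$ in $L^\infty(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In case (B), the maximum principle for $\log|T_n|+V^{\rho_n}$ off $S_n$ gives $|A_n|\le Ce^{-\xi_n}$ on $\Delta$. In case (A), \eqref{lip} gives
\begin{equation}\label{wA}
\log W_n=NV^\rho-N\xi+O(1)\quad\text{on }\Delta.
\end{equation}
The maximum principle for $\log|T_n|+NV^\rho-(n-Nc)g_S$ off $S$ then gives $|A_n|\le Ce^{-N\xi}$. In both cases $A_n$ is bounded on $K$ and tends to zero locally uniformly on $\Delta\setminus J$. Finally, $\mu((K\cap J)\setminus K_0)=0$ by (H2).

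(ii) The zero distribution gives $\liminf y_n\ge\beta$, and the proof of (i) gives $\limsup y_n\le\max J$. This settles the soft case. Let $\beta$ be hard. Then $y_n\in K_0$ for large $n$, since $\max J\notin K$ in case (B). Suppose $y_n<\beta$ along a subsequence. The concave function $\log|A_n|$ vanishes at $y_n$ and is non-positive at $\beta$. So it is non-positive on $(\beta,\max J)$. This contradicts \eqref{root}, because $\xi<0$ there.

(iii) By \eqref{eformula} and the tail bound, it suffices to prove the following and its analog for $\Gamma_-$: if $\im L_n(\zeta_n)=0$ and $|A_n(\zeta_n)|\le R$ with $\zeta_n\in\C_+$, then all limit points of $\zeta_n$ lie in $[\beta,\infty)$. The points $\zeta_n$ are bounded, since $|A_n|^{1/N}$ is uniformly large near infinity. A limit point in $\C_+$ would contradict \eqref{pos}. Suppose $\zeta_n\to\zeta<\beta$. The zeros to the right of $(\zeta+\beta)/2$ contribute at least a constant times $N$ to $\im L_n(\zeta_n)$. The only negative contribution comes from the part of $\Lambda$ on $[p_+,\infty)$, and it is $o(N)$. This is again a contradiction.

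(iv) In the half-disks of Lemma~\ref{l:disk}, the functions $b_n$ defined by $2A_n=b_n+1/b_n$, $|b_n|<1$, are analytic and tend to zero. So $b_{n+}^2\to0$ weak$^*$. On $S$ we have $|b_{n+}|=1$ and $A_n^2=\frac12+\frac12\re b_{n+}^2$.
\end{proof}

\begin{lemma}\label{l:zeros}
Along a subsequence, $\nu_n$ converges vaguely on $\R\setminus S$ to $\nu_\infty=\sum_{x\in X\cap J}\delta_x+\sum_G\delta_{x_G}$ for some $x_G\in\overline G$. A compact subset of $\R\setminus S$ that misses these points eventually misses the bands.
\end{lemma}

\begin{proof}
The zeros interlace with points of $K^*$. So a compact subinterval of a gap of $S$ with $k$ points of $X$ contains at most $k+1$ zeros. By Lemma~\ref{l:weak}(ii), a closed half-line disjoint from $[\alpha,\beta]$ with $k$ points of $X\cap J$ eventually contains at most $k$ zeros. Also, zeros and bands accumulate only in the convex hull of $K_0$, where $\xi<0$ off $S$.

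Choose a subsequence along which the zero counting measures converge vaguely off $S$. Their limit is discrete. By \eqref{root}, $|A_n|\to\infty$ near every other point of that convex hull off $S$. Hence the bands shrink to the limits of the zeros, and $\nu_n$ has the same vague limit. Since $|A_n|\le1$ on $X\cap J$, each point of $X\cap J$ is a limit of zeros. The counts above leave at most one further limit point in each gap and none outside $[\alpha,\beta]$. If a gap has none, let $x_G$ be one of its endpoints.
\end{proof}

Between $y_n$ and a soft endpoint there is no alternation, and $e_n$ can be very negative. In case (B) we shall discard this piece of $S$. In case (A) we estimate it.

\begin{lemma}\label{l:end}
In case {\rm(A)}, $\int|e_n|\,d\omega_S\to0$.
\end{lemma}

\begin{proof}
Let $P_\beta=S\cap(y_n,\beta]$. Put $M_\beta=-\log|A_n(\beta)|$ if $y_n<\beta$, and $M_\beta=0$ otherwise. Define $P_\alpha$ and $M_\alpha$ similarly. By concavity, $-M_\beta\le\log|A_n|\le0$ on $P_\beta$. In view of \eqref{ebound} and Lemma~\ref{l:weak}(iii), it suffices to show that $a_\beta=M_\beta\,\omega_S(P_\beta)$ and $a_\alpha=M_\alpha\,\omega_S(P_\alpha)$ tend to zero.

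Suppose $r=\beta-y_n>0$. Then $\beta$ is soft and $r\to0$. The function
\[
\eta=V^{\nu_n}-NV^\rho+(n-Nc)g_S+\log(t_n/2)
\]
is continuous on $\overline\C$, and $\eta=-e_n+O(1)$ on $S$ by \eqref{wA}. Hence $\eta(\beta)\ge M_\beta-C$. With $\mathcal G=\int g_S(\cdot,t)\,d\nu_n(t)$ we also have
\[
\eta(z)=H_S\eta(z)+\mathcal G(z)\le C+M_\beta\,\omega_S^z(P_\beta)+M_\alpha\,\omega_S^z(P_\alpha)+\mathcal G(z).
\]
The disk $|z-\beta|<r$ does not meet $\supp\nu_n$. So $\eta$ is subharmonic there, up to the bounded term $(n-Nc)g_S$. Average over this disk and put $z_r=\beta+\ic r$.

By \eqref{mean}, the mean of $\mathcal G$ is at most $C\mathcal G(z_r)$, and $\omega_S^z(P_\alpha)\le C\omega_S(P_\alpha)$ on the disk. The density condition gives $C_1$ with $|S\cap[\beta-C_1r,\beta-r]|\ge r$ for small $r$. Comparison with harmonic measure in a half-plane shows that the mean of $1-\omega_S^z(P_\beta)$ is bounded away from zero. Therefore
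\[
M_\beta\le C\big(1+a_\alpha+\mathcal G(z_r)\big).
\]
Since $g_S(\beta)=0$,
\[
g_S(z_r)=\frac12\int\log\Big(1+\frac{r^2}{(\beta-x)^2}\Big)d\omega_S(x)\ge\frac{\log2}2\,\omega_S(P_\beta).
\]
As $g_S(z_r)\to0$, it follows that
\begin{equation}\label{abeta}
a_\beta\le o(1)(1+a_\alpha)+C\int g_S(z_r)\,g_S(z_r,t)\,d\nu_n(t).
\end{equation}

On the circle $|t-z_r|=r/2$ we have $g_S(z_r,t)\le C$ by the density condition, and $g_S(z_r)\le Cg_S(t)$ by Harnack's inequality. By the maximum principle, the integrand in \eqref{abeta} is at most $Cg_S(t)$ on $\R$. It tends to zero uniformly on each fixed gap of $K_0$. By \eqref{gapmass}, \eqref{finite}, and dominated convergence, the integral tends to zero. Adding the analogous inequality at $\alpha$ gives $a_\alpha+a_\beta\to0$.
\end{proof}

\begin{lemma}
Theorem~\ref{t:cheb} holds.
\end{lemma}

\begin{proof}
We work along the subsequence of Lemma~\ref{l:zeros}. Put
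\[
\tilde f_n(z)=\frac2{t_n}\exp\int\log(z-x)\,d(\nu_n-\rho_n)(x),\qquad q_n=\log|\tilde f_n|.
\]
On $\Delta$ we have $q_n=\xi_n+e_n-h_n$. Let $q$ be the right-hand side of \eqref{limit}. We first show that $q_n(z)\to q(z)$ for each $z\in\overline\C\setminus\Delta$. By Harnack's inequality, $g_F(z,t)\le C_zg_F(t)$ for $F\subset\Delta$ and $t\in\Delta$.

In case (A), \eqref{bal} with $F=S$ gives
\[
q_n=\kappa_n+H_S(e_n-h_n)-\int g_S(\cdot,t)\,d\nu_n(t).
\]
The sum of the first two terms tends to $-H_Sh$ by Lemmas~\ref{l:cost} and~\ref{l:end}. By \eqref{gapmass} and \eqref{finite}, a small neighborhood of $S$ contributes uniformly little to the integral. So the integral tends to $\int g_S(\cdot,t)\,d\nu_\infty(t)$ by Lemma~\ref{l:zeros}.

In case (B), let $I_n$ be obtained from $J$ by replacing a soft endpoint $\alpha$ with $y_0$ and a soft endpoint $\beta$ with $y_n$. By Lemma~\ref{l:weak}(ii), $I_n\to J$ and $E\cap I_n\subseteq[y_0,y_n]\subseteq I_n$. Apply \eqref{bal} with $F=E\cap I_n$, where $\xi_n\ge0$, and with $F=S_n$, where $\xi_n=0$. This gives
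\begin{multline*}
H_{I_n}(e_n-h_n)-\int g_{I_n}(\cdot,t)\,d\nu_n(t)\le q_n\\
=H_{J_n}(e_n-h_n)-\int g_{J_n}(\cdot,t)\,d\nu_n(t).
\end{multline*}
By \eqref{ebound}, $e_n$ is bounded on $E\cap I_n$ and bounded above on $K$. Lemmas~\ref{l:comp} and~\ref{l:weak}(iii) give $H_{I_n}(e_n-h_n)\to-H_Sh$ and $\limsup H_{J_n}(e_n-h_n)\le-H_Sh$. Restricting the last integral to compact subsets of $\R\setminus S$, we get $\limsup q_n\le q$.

For the opposite inequality, recall that $\Pi(I_n)\to\Pi(J)<\infty$ and that each term of this sum converges by Lemma~\ref{l:comp}. So the tails of $\Pi(I_n)$ are uniformly small. By \eqref{gapmass} and Lemma~\ref{l:zeros}, $\int g_{I_n}(\cdot,t)\,d\nu_n(t)\to\int g_S(\cdot,t)\,d\nu_\infty(t)$. Hence $\liminf q_n\ge q$.

In both cases $q_n\le C+\kappa_n$, where we put $\kappa_n=0$ in case (B). Therefore $\tilde f_n\to f$ in $\C_+$, where $\log|f|=q$ and $f(\infty)=\lim2/t_n>0$. The form of $q$ shows that $f$ belongs to $\mathcal A(\theta')$ for some $\theta'$. Take $x$ in a gap $G$ of $S$ with $\nu_\infty(\{x\})=0$. Near $x$, the functions $q_n$ are eventually harmonic and are bounded above by \eqref{mean}. So $\tilde f_n(x)\to f(x)\ne0$. Since $x$ eventually lies between bands, $\nu_n((x,\infty))$ is an integer, and $e^{\ic\pi\rho_n((x,\infty))}\tilde f_n(x)$ is real. Thus $\theta'_G=\theta_G$.

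Finally, $T_n^2w_n^2=t_n^2A_n^2e^{-2h_n}$, $t_n\to2/f(\infty)$, and $|A_n|\le1$ on $K_0$. Inequality \eqref{chebL2} now follows from Lemma~\ref{l:weak}(i) and (iv).
\end{proof}

\end{document}
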